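\documentclass[a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\by}{\bar y}
\newcommand{\lfgu}{\mathrm{lfgu}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\operatorname{id}}
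\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\SHom}{\underline{\operatorname{Hom}}}
\newcommand{\SExt}{\underline{\operatorname{Ext}}}
\newcommand{\RSHom}{\underline{\operatorname{RHom}}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\QCohC}{\operatorname{QCoh}_{\kappa}}
\newcommand{\QCrysC}{\operatorname{QCrys}_{\kappa}}
\newcommand{\CrysC}{\operatorname{Crys}_{\kappa}}
\newcommand{\muu}{\mu_{\mathrm u}}
\newcommand{\pD}{{}^pD}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}

\title{Cartier crystals and perverse \'etale $p$-torsion sheaves via perfect pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

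\addsec{Introduction}

Hilbert's 21st problem asks for a linear differential equation with prescribed monodromy. Through the work of Deligne, Kashiwara and Mebkhout it grew into the Riemann-Hilbert correspondence, which matches regular holonomic $D$-modules on a smooth complex variety with perverse sheaves.

In characteristic $p$ the differential equations are replaced by equations of the shape $x_i=\sum_j a_{ij}x_j^p$. Katz used them to describe \'etale $\FF_p$-local systems \cite{Katz}. For a smooth scheme $Y$, Emerton and Kisin \cite{EK} went on to identify constructible complexes of $\FF_p$-sheaves, contravariantly, with complexes of $\CO_{F,Y}$-modules whose cohomology is locally finitely generated unit (lfgu). Unit modules behave badly on singular schemes, whereas the Cartier crystals of Blickle and B\"ockle \cite{BB11,BB13} behave well there. Schedlmeier \cite{Sch} connected the three kinds of objects by the following result, of which this paper gives a short proof.

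\begin{theorem*}
Let $k$ be a perfect field of characteristic $p$, and let $X\to Y$ be a closed immersion of separated $k$-schemes of finite type with $Y$ smooth. There are natural equivalences of triangulated categories
\[
 D^b_{\crys}(\QCrysC(X))\iso D^b_{\lfgu}(\CO_{F,Y})_X\iso D^b_c(X_{\et},\ZZ/p\ZZ)^{\op}
\]
with the following properties.
\begin{enumerate}
\item They carry the standard $t$-structure to the perverse $t$-structure of Gabber.
\item Up to canonical equivalence, neither the middle category nor the two functors depend on the embedding.
\item They commute with push-forward and pull-back along immersions.
\end{enumerate}
\end{theorem*}

\begin{corollary*}
For $X$ as above, the category $\CrysC(X)$ of Cartier crystals is anti-equivalent to the category of perverse constructible $\ZZ/p\ZZ$-sheaves on $X_{\et}$.
\end{corollary*}

The idea is to compare a complex of unit modules $M$ and a constructible complex $L$ through a pairing $M\otimes_{\FF_p}L\to\CO_Y$. We call the pairing \emph{perfect} if, at every geometric point, it puts the derived fiber of $M$ in duality with the stalk of $L$. Two examples can be checked by hand. A system $x_i=\sum_j a_{ij}x_j^p$ pairs perfectly with its sheaf of solutions, and the functions on an affine \'etale $Y$-scheme pair perfectly with the linear combinations of its sections. Locally, examples of the first kind resolve every lfgu module, and examples of the second kind resolve every constructible sheaf. Since fibers and stalks detect isomorphisms, the correspondence on $Y$ follows. This is section 3.

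In section 2 we obtain the first equivalence of the theorem from a single adjunction. Section 4 contains (a), (b) and (c). There the fibers serve once more: they compute Bass numbers, and so they see the $t$-structure.

The proof in \cite{Sch} starts from the Emerton-Kisin correspondence with its functorial properties and from the derived Kashiwara equivalence of \cite{BB13}. It adds a duality theorem for morphisms that are proper on a support, and a comparison of direct images that uses $\infty$-categories. Ohkawa \cite{Ohk} obtained the second equivalence for schemes embeddable into a proper smooth scheme, also from \cite{EK}. Baudin \cite{Bau} removed the embedding hypothesis. He builds a duality between Cartier crystals and Frobenius crystals and then applies the covariant correspondence of B\"ockle and Pink \cite{BP}; see \cite{BBLSZ,Ren,BR} for related and later work. The Emerton-Kisin correspondence itself was reproved by Bhatt and Lurie \cite{BL}, from the covariant correspondence and a duality, and by Mathew \cite{Mat}, from Breen's vanishing theorem on the perfect site.

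The works \cite{Bau,BL,Mat} treat far more general schemes than we do. What we gain from the regularity of $Y$ is economy. We assume no Riemann-Hilbert correspondence, Kashiwara equivalence or finiteness theorem for crystals. We do not use Breen's theorem, compactifications or proper direct images. Even the fact that Gabber's conditions define a $t$-structure on $D^b_c$ is a conclusion. Apart from homological algebra, the input consists of the classical facts listed in subsection \ref{classical}.

Most individual ingredients are known. The lemmas of section 1 go back to Lyubeznik \cite{Lyu} and to \cite{EK}. The twist by $\omega_Y$ in section 2 is from \cite{BB11}, and the treatment of injectives there is in the spirit of Hochster \cite{Hoc} and Ma \cite{Ma}. The two functors of section 3 are those of \cite{EK}. The use of \'etale group schemes of solutions, and of \'etale algebras as unit modules, is familiar from \cite{EK,BL,Mat}. The degree estimate in Proposition \ref{Tgood} imitates Anderson's contraction argument \cite{And}. Bass numbers were related to \'etale sheaves in \cite{BlBo,BBLSZ}, and the functor of Definition \ref{intrinsic} is a form of Baudin's. Our contribution is to prove perfectness on fibers first and to derive the rest of the \'etale comparison from it.

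\section*{Notation and conventions}

We fix a perfect field $k$ of characteristic $p>0$ and write $\FF_p=\ZZ/p\ZZ$. A $k$-scheme is always separated and of finite type, so its absolute Frobenius $F$ is finite. For a finite morphism $f$, the right adjoint of $f_*$ on quasi-coherent sheaves is $f^\flat$.

The letter $Y$ stands for a smooth $k$-scheme; then $F$ is also flat. Its dimension $d=d_Y$ is a locally constant function, and we argue one component at a time. For $y\in Y$ we put $c(y)=\dim\CO_{Y,y}=d-\dim\overline{\{y\}}$. A geometric point $\by$ over $y$ is a morphism $\Spec\Omega\to Y$ with image $y$, where $\Omega$ is an algebraically closed field.

Throughout, $i\colon X\to Y$ is a closed immersion with ideal sheaf $I$. A subscript $X$ on a category of sheaves or complexes on $Y$ selects the objects that vanish on $Y\setminus X$.

\section{Review of Cartier crystals and unit modules}

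This section fixes the definitions, proves two elementary lemmas, and states the results we quote.

\subsection{Cartier crystals}

A \emph{Cartier module} on a $k$-scheme $X$ is a quasi-coherent sheaf $M$ with a linear map $\kappa\colon F_*M\to M$. We write $\tilde\kappa\colon M\to F^\flat M$ for the adjoint map. The module is \emph{nilpotent} if $\kappa^n=0$ for some $n$, and \emph{locally nilpotent} if it is a union of nilpotent Cartier submodules.

Cartier modules form a Grothendieck category $\QCohC(X)$: if $Q$ generates the quasi-coherent sheaves, then the free Cartier module $\bigoplus_{n\geq0}F^n_*Q$ is a generator. Its quotient by the locally nilpotent modules is $\QCrysC(X)$. The objects of the quotient that are isomorphic to a coherent Cartier module are the \emph{Cartier crystals}. They form the category $\CrysC(X)$, and $D^b_{\crys}(\QCrysC(X))$ consists of the bounded complexes whose cohomology objects are crystals.

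\subsection{Unit modules and $\gamma$-sheaves}

Let $\CO_{F,Y}=\bigoplus_{n\geq0}\CO_YF^n$, with $Fa=a^pF$. A left $\CO_{F,Y}$-module is an $\CO_Y$-module $M$ with a linear map $\sigma\colon F^*M\to M$. It is \emph{unit} if it is quasi-coherent and $\sigma$ is bijective. It is \emph{lfgu} if moreover it is locally finitely generated over $\CO_{F,Y}$. We write $\muu(Y)$ for the category of unit modules, and $D^b_{\lfgu}(\CO_{F,Y})$ for the complexes with lfgu cohomology in the bounded derived category of all left $\CO_{F,Y}$-modules.

A \emph{$\gamma$-sheaf} is a quasi-coherent sheaf $N$ with a linear map $\gamma\colon N\to F^*N$. Unit modules are $\gamma$-sheaves by means of $\gamma=\sigma^{-1}$. Any $\gamma$-sheaf generates a unit module
\[
 \Gen N=\varinjlim\bigl(N\xrightarrow{\gamma}F^*N\xrightarrow{F^*\gamma}F^{2*}N\to\cdots\bigr).
\]
The functor $\Gen$ is exact because $F$ is flat, and $\Gen M=M$ if $M$ is unit.

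\begin{lemma}\label{telescope}
Let $N$ be a $\gamma$-sheaf and $E$ a left $\CO_{F,Y}$-module.
\begin{enumerate}
\item There is a natural exact sequence of $\CO_{F,Y}$-modules
\[
 0\to\CO_{F,Y}\otimes_{\CO_Y}N\xrightarrow{1-\gamma}\CO_{F,Y}\otimes_{\CO_Y}N\to\Gen N\to0 .
\]
\item We have $\Ext^q_{\CO_{F,Y}}(\CO_{F,Y}\otimes N,E)=\Ext^q_{\CO_Y}(N,E)$. For $q=0$, the map $1-\gamma$ induces $1-\varphi$, where $\varphi(g)=\sigma_E\circ F^*g\circ\gamma$.
\item The functor $\Gen$ is left adjoint to the inclusion of unit modules into $\gamma$-sheaves.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\CO_{F,Y}\otimes N=\bigoplus_nF^{n*}N$, and we let $\gamma$ act on the $n$-th summand by $F^{n*}\gamma$. Then (a) is the usual presentation of a sequential direct limit. Part (b) holds because $\CO_{F,Y}$ is a flat right $\CO_Y$-module. It follows that $\Hom(\Gen N,E)$ is the set of fixed points of $\varphi$. For unit $E$ these are the morphisms of $\gamma$-sheaves $N\to E$, which is (c).
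\end{proof}

If $N$ is a quasi-coherent subsheaf of a unit module $M$, let $\Phi N\subseteq M$ be the $\CO_Y$-span of $F(N)$. By flatness, $\sigma$ identifies $F^*N$ with $\Phi N$, and $\Phi$ commutes with sums and with finite intersections.

\begin{lemma}\label{root}
\begin{enumerate}
\item A unit module is lfgu if and only if it is isomorphic to $\Gen N$ for a coherent $\gamma$-sheaf $N$.
\item The class of unit modules and the class of lfgu modules are each closed under kernels, cokernels and extensions of $\CO_{F,Y}$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The image of $N$ generates $\Gen N$, which gives one direction. Let $M$ be lfgu, and choose a coherent subsheaf $N_0$ with $M=\sum_{n\geq0}\Phi^nN_0$. Since $M=\Phi M$, we have $N_0\subseteq\sum_{n=1}^r\Phi^nN_0$ for some $r\geq 1$. Then $N=\sum_{n=0}^{r-1}\Phi^nN_0$ is coherent and satisfies $N\subseteq\Phi N\cong F^*N$. Hence $M=\bigcup_n\Phi^nN=\Gen N$.

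(b) For unit modules this is the exactness of $F^*$. Finite generation passes to quotients and extensions. If $M'$ is a unit submodule of $M=\bigcup_n\Phi^nN$, then
\[
 M'=\bigcup_n(\Phi^nM'\cap\Phi^nN)=\bigcup_n\Phi^n(M'\cap N)
\]
is generated by the coherent sheaf $M'\cap N$.
\end{proof}

\subsection{Classical results}\label{classical}

\begin{description}
\item[(I) Injectives.] On a Noetherian scheme, injective quasi-coherent sheaves are injective as $\CO$-modules. Their class is Zariski local, and it is stable under filtered direct limits and under $\Gamma_Z$ for closed $Z$ \cite[II.7]{RD}. It is also stable under \'etale pull-back. Indeed, an \'etale map is locally a localization of $A\to B=A[t]/(g)$ with $g$ monic, and then $B\otimes_AJ\cong\Hom_A(B,J)$.

\item[(Q) Quotient categories.] An exact functor of abelian categories with a fully faithful right adjoint identifies its target with the quotient of its source by its kernel. If the source is a Grothendieck category, so is the target \cite[Chapter III]{Gabriel}.

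\item[(E) \'Etale topology.] The relative Frobenius of an \'etale morphism is an isomorphism. Quasi-coherent sheaves and their cohomology are the same on the Zariski site and on the small \'etale site. On a Noetherian scheme, constructible $\FF_p$-sheaves are closed under kernels, cokernels and extensions. A sheaf represented by an \'etale scheme of finite type is constructible. So are the sheaves $u_!\FF_p$ with $u$ \'etale and with affine source, and every constructible sheaf is a quotient of one of these \cite[Expos\'es VII--IX]{SGA4}.

\item[(L) Semilinear algebra.] A finite-dimensional vector space over an algebraically closed field with a bijective $p$-linear endomorphism has a basis of fixed vectors \cite[\S14]{Mum}.

\item[(R) Residual complexes.] Morphisms of finite type $f$ give functors $f^\Delta$ on residual complexes, with associative isomorphisms $(gf)^\Delta\cong f^\Delta g^\Delta$. For finite $f$ one has $f^\Delta\cong f^\flat$, and for an open immersion $f^\Delta\cong f^*$. These identifications respect composition and restriction to open subsets. For smooth $\pi\colon Y\to\Spec k$, the complex $\pi^\Delta k$ is a bounded resolution of $\omega_Y[d]$ by injective quasi-coherent sheaves, beginning in degree $-d$. See \cite[VI.3--VI.5]{RD} and \cite[Chapter 3]{Con}.
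\end{description}

We use (R) as follows. For a $k$-scheme $\pi\colon X\to\Spec k$ put $K_X=\pi^\Delta k$. The map $a\mapsto a^{1/p}$ gives an isomorphism $k\cong F^\flat k$. Since $\pi F=F\pi$, it induces an isomorphism $\tilde\kappa\colon K_X\iso F^\flat K_X$. So $K_X$ is a complex of Cartier modules. Associativity, applied to $iF=Fi$, shows that
\begin{equation}\label{KX}
 K_X\cong i^\flat K_Y
\end{equation}
as complexes of Cartier modules; here $i^\flat K_Y$ is the Cartier subcomplex of $K_Y$ killed by $I$. In degree $-d$ we get an isomorphism $\omega_Y\cong F^\flat\omega_Y$. Its adjoint is the trace of Frobenius, that is, the Cartier operator.

\section{From Cartier crystals to unit modules with support}

We first compare the abelian categories. A look at injective objects then gives the derived statement.

\subsection{The abelian categories}

As $F$ is finite and flat on $Y$, there are natural isomorphisms
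\[
 \omega_Y\otimes F^*N\cong F^\flat\omega_Y\otimes F^*N\cong F^\flat(\omega_Y\otimes N).
\]
Thus the autoequivalence $\omega_Y\otimes-$ of quasi-coherent sheaves turns $F^*$ into $F^\flat$. It therefore identifies $\gamma$-sheaves with Cartier modules on $Y$, and $\CO_Y$ with $\omega_Y$. Cartier modules on $X$ are the Cartier modules on $Y$ killed by $I$. Hence $M\mapsto\omega_Y^{-1}\otimes i_*M$ is an equivalence from $\QCohC(X)$ to the category $\CC$ of $\gamma$-sheaves killed by $I$. We define an exact functor
\[
 \G=\G_Y\colon\QCohC(X)\to\muu(Y)_X,\qquad \G(M)=\Gen(\omega_Y^{-1}\otimes i_*M).
\]

\begin{proposition}\label{abelian}
The functor $\G$ induces an equivalence $\QCrysC(X)\iso\muu(Y)_X$ of Grothendieck categories. It matches Cartier crystals with lfgu modules.
\end{proposition}
\begin{proof}
Let $N$ be a $\gamma$-sheaf supported on $X$, and let $N[I]$ be the subsheaf killed by $I$. By flatness of $F$,
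\[
 F^{n*}(N[I])=(F^{n*}N)[I^{[p^n]}].
\]
For $n=1$ this shows that $N[I]$ is a $\gamma$-subsheaf. A section of $F^{m*}N$ over an affine open set is killed by $I^{[p^n]}$ for some $n\geq m$, so its image in $F^{n*}N$ lies in $F^{n*}(N[I])$. Therefore
\begin{equation}\label{torsion}
 \Gen(N[I])=\Gen N .
\end{equation}

By Lemma \ref{telescope}(c), the functor $E\mapsto E[I]$ is right adjoint to $\Gen\colon\CC\to\muu(Y)_X$. By \eqref{torsion} the counit is an isomorphism, so this right adjoint is fully faithful. In view of (Q), it remains to find the kernel of $\G$.

The module $\Gen N$ is generated by the image of $N$. So it vanishes if and only if $N$ is the union of the kernels of the maps $N\to F^{n*}N$. For $N=\omega_Y^{-1}\otimes i_*M$, the $n$-th kernel corresponds to the kernel of the adjoint of $\kappa^n$. This is the sheaf of sections $m$ of $M$ with $\kappa^n(\CO_Xm)=0$, which is the largest Cartier submodule killed by $\kappa^n$. Hence $\G(M)=0$ if and only if $M$ is locally nilpotent.

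The last assertion follows from Lemma \ref{root}(a) and \eqref{torsion}. Note that the coherent $\gamma$-sheaf constructed in that lemma is a subsheaf of the given module, so it is supported on $X$ when the module is.
\end{proof}

\subsection{The derived categories}

Write $\CA=\muu(Y)_X$. This category has enough injectives by Proposition \ref{abelian}. By Lemma \ref{root}(b) it is closed under kernels, cokernels and extensions of $\CO_{F,Y}$-modules.

\begin{lemma}\label{acyclic}
Let $E$ be an injective object of $\CA$. Then $\Ext^q_{\CO_{F,Y}}(M,E)=0$ for all $M\in\CA$ and all $q>0$.
\end{lemma}
\begin{proof}
An extension of $M$ by $E$ lies in $\CA$ and therefore splits. This settles $q=1$. For $q\geq2$, Lemma \ref{telescope}(a) and (b) with $N=M$ show that it suffices to prove that $E$ is an injective $\CO_Y$-module.

By (I), we can embed $E$ into an injective quasi-coherent sheaf $J$ supported on $X$. The functor $F^\flat$ preserves injectives, because its left adjoint $F_*$ is exact. The same is then true of $F^*\cong\omega_Y^{-1}\otimes F^\flat(\omega_Y\otimes-)$. So the map $E\cong F^*E\subseteq F^*J$ extends to a map $\gamma\colon J\to F^*J$. We obtain a monomorphism $E=\Gen E\to\Gen J$ in $\CA$, and it splits. Finally $\Gen J=\varinjlim F^{n*}J$ is an injective $\CO_Y$-module by (I), and so is its summand $E$.
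\end{proof}

\begin{theorem}\label{first}
The functor $\G$ induces an equivalence
\[
 \G\colon D^b_{\crys}(\QCrysC(X))\iso D^b_{\lfgu}(\CO_{F,Y})_X
\]
which respects the standard $t$-structures.
\end{theorem}
\begin{proof}
Let $M,M'\in\CA$. By Lemma \ref{acyclic}, an injective resolution of $M'$ in $\CA$ computes both $\Ext^q_{\CA}(M,M')$ and $\Ext^q_{\CO_{F,Y}}(M,M')$, so these groups agree. By induction on the length of complexes, $D^b(\CA)\to D^b(\CO_{F,Y})$ is fully faithful, and its essential image consists of the complexes with cohomology in $\CA$. Now apply Proposition \ref{abelian}.
\end{proof}

\section{Perfect pairings on smooth schemes}

Here we prove the Emerton-Kisin correspondence for $\FF_p$-coefficients. Nothing from section 2 is needed.

All sheaves in this section live on $Y_{\et}$, and we abbreviate $\CO=\CO_{Y_{\et}}$ and $\CO_F=\CO_{F,Y_{\et}}$. This does not change the category $D^b_{\lfgu}(\CO_{F,Y})$. Indeed, pull-back to the \'etale site is exact and left adjoint to the derived direct image to the Zariski site. By (E), the unit and counit are isomorphisms on bounded below complexes with quasi-coherent cohomology.

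\subsection{Fibers}

The \emph{fiber} of a complex $M$ of $\CO$-modules at a geometric point $\by\colon\Spec\Omega\to Y$ is
\[
 M(\by)=\Omega\otimes^{\mathbb L}_{\CO_{\by}}M_{\by}.
\]
If $M$ comes from a complex on the Zariski site, then $M(\by)=\Omega\otimes^{\mathbb L}_{\CO_{Y,y}}M_y$.

\begin{lemma}\label{fibers}
Let $M\in D^+(\CO)$.
\begin{enumerate}
\item If $M$ has cohomology only in degrees $[a,b]$, where $b\leq\infty$, then $M(\by)$ has cohomology only in degrees $[a-c(y),b]$.
\item If $M$ has quasi-coherent cohomology and $H^n(M)\neq0$, then $H^{n-c(y)}(M(\by))\neq0$ for some $\by$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\CO_{\by}$ is a regular local ring of dimension $c(y)$.

For (b) we may assume that $Y=\Spec A$ and that $M$ is a complex of $A$-modules. Let $J$ be a minimal injective resolution of $M$, so that the cocycles are an essential submodule of each $J^m$. Since $J^n\neq0$, it has an associated prime $y$. Over a Noetherian ring, localization preserves injective hulls, so $J_y$ is again minimal. The socle of a module lies in every essential submodule. Hence the complex $\Hom_{A_y}(k(y),J_y)$ has zero differential, and $\Ext^n_{A_y}(k(y),M_y)\neq0$. The Koszul complex on a regular system of parameters is a self-dual resolution of $k(y)$, so
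\[
 \Ext^n_{A_y}(k(y),M_y)\cong H^{n-c(y)}\bigl(k(y)\otimes^{\mathbb L}_{A_y}M_y\bigr).\qedhere
\]
\end{proof}

\subsection{The two evaluation pairings}

Let $M$ be a complex of $\CO_F$-modules and $L$ a complex of $\FF_p$-sheaves. Put
\[
 S(M)=\RSHom_{\CO_F}(M,\CO),\qquad T(L)=\RSHom_{\FF_p}(L,\CO).
\]
The first is a complex of $\FF_p$-sheaves and the second a complex of $\CO_F$-modules. Both are computed by an injective resolution of the $\CO_F$-module $\CO$, because $\CO_F$ is flat over $\FF_p$. Both functors send $D^{\leq0}$ to $D^{\geq0}$ and commute with restriction to open subsets.

A \emph{pairing} is a morphism $b\colon M\otimes_{\FF_p}L\to\CO$ in $D(\CO_F)$. The tensor-Hom adjunction gives natural bijections
\begin{equation}\label{adjunction}
 \Hom(L,S(M))\cong\Hom(M\otimes_{\FF_p}L,\CO)\cong\Hom(M,T(L)).
\end{equation}
The identity maps correspond to the evaluation pairings
\[
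 \ev_M\colon M\otimes S(M)\to\CO,\qquad\ev_L\colon T(L)\otimes L\to\CO .
\]
On fibers, a pairing $b$ induces a map $M(\by)\otimes_{\FF_p}L_{\by}\to\Omega$, and hence $\Omega$-bilinear forms
\[
 b^n_{\by}\colon H^{-n}(M(\by))\times\bigl(\Omega\otimes_{\FF_p}H^n(L_{\by})\bigr)\to\Omega .
\]

\begin{definition}
The pairing $b$ is \emph{perfect} if, for all $n$ and all $\by$, the form $b^n_{\by}$ is a perfect pairing of finite-dimensional vector spaces.
\end{definition}

\begin{proposition}\label{Sgood}
If $M\in D^b_{\lfgu}(\CO_{F,Y})$, then $S(M)\in D^b_c(Y_{\et},\FF_p)$ and $\ev_M$ is perfect.
\end{proposition}
\begin{proof}
We may assume $Y=\Spec A$. Say that $M$ is \emph{good in degree $n$} if $H^n(S(M))$ is constructible and every $(\ev_M)^n_{\by}$ is a perfect pairing of finite-dimensional spaces. Say that $M$ is \emph{good} if this holds for all $n$. If $M$ is good, then $S(M)$ is bounded by Lemma \ref{fibers}(a). So we have to show that every $M$ is good.

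The forms in question come from a morphism of triangulated functors
\[
 \Omega\otimes S(M)_{\by}\to\Hom_\Omega(M(\by),\Omega).
\]
By the five lemma and (E), the good complexes form a triangulated subcategory. Hence it suffices to treat a single lfgu module.

\emph{Step 1.} Let $P=\Gen(A^r,\gamma)$ for some linear map $\gamma\colon A^r\to F^*A^r$. By Lemma \ref{telescope}(a), $P$ has a free resolution
\[
 0\to\CO_F^r\to\CO_F^r\to P\to0,\qquad e_i\mapsto e_i-\sum_ja_{ij}Fe_j,
\]
with $a_{ij}\in A$. So $S(P)$ is the complex $\psi\colon\CO^r\to\CO^r$ in degrees $0$ and $1$, where
\[
 \psi(x)_i=x_i-\sum_ja_{ij}x_j^p .
\]
As an endomorphism of the group scheme $\mathbb G_{a,Y}^r$, the map $\psi$ is \'etale, since its Jacobian is the identity. It is surjective, since on each geometric fiber its image is an open subgroup of a connected group. Hence $\psi$ is an epimorphism of \'etale sheaves. Its kernel is represented by an \'etale $Y$-scheme of finite type. Thus $S(P)$ is a constructible sheaf in degree $0$, and its stalk at $\by$ is the group of $\Omega$-points of this scheme over $\by$:
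\[
 S(P)_{\by}=\{x\in\Omega^r\mid\psi(x)=0\}=\Hom_{\Omega[F]}(\Omega\otimes_AP,\Omega).
\]

The module $P$ is a direct limit of free $A$-modules of rank $r$. So it is flat, and $P(\by)=\Omega\otimes_AP$ has dimension at most $r$. As $P$ is unit, $F$ acts bijectively on this space. By (L) it is isomorphic to $\Omega^m$ with the coordinatewise Frobenius. Then $S(P)_{\by}=\FF_p^m$, and evaluation is the standard pairing. Therefore $P$ is good.

\emph{Step 2.} Let $M$ be any lfgu module. By Lemma \ref{root}(a) we have $M=\Gen N$ with $N$ a finitely generated $A$-module. Choose a surjection $A^r\to N$ and lift the structure map of $N$ to a map $\gamma\colon A^r\to F^*A^r$. Then $\Gen(A^r,\gamma)\to M$ is surjective, and its kernel is lfgu by Lemma \ref{root}(b). Repeating this, we get for every $s$ an exact sequence
\[
 0\to M'\to P_s\to\dots\to P_0\to M\to0
\]
with all $P_j$ as in Step 1. The complex $P_\bullet$ is good, and the cone of $P_\bullet\to M$ is $M'[s+1]$. Now $S(M'[s+1])$ lies in $D^{\geq s+1}$, and the fibers of $M'[s+1]$ lie in $D^{\leq-s-1}$. So for $n<s$ neither $H^n(S(M))$ nor $H^{-n}(M(\by))$ changes when $M$ is replaced by $P_\bullet$. Hence $M$ is good in all degrees $n<s$. As $s$ is arbitrary, $M$ is good.
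\end{proof}

\begin{proposition}\label{Tgood}
If $L\in D^b_c(Y_{\et},\FF_p)$, then $T(L)\in D^b_{\lfgu}(\CO_{F,Y})$ and $\ev_L$ is perfect.
\end{proposition}
\begin{proof}
Again let $Y=\Spec A$. This time, say that $L$ is \emph{good in degree $n$} if $H^n(T(L))$ is lfgu and every $(\ev_L)^{-n}_{\by}$ is a perfect pairing of finite-dimensional spaces. Suppose that $L$ is good in all degrees. Then $T(L)$ is bounded below with quasi-coherent cohomology, and its fibers lie in a finite range of degrees that does not depend on $\by$. By Lemma \ref{fibers}(b), $T(L)$ is bounded. So we have to show that every $L$ is good. As before, now by Lemma \ref{root}(b), the good complexes form a triangulated subcategory, and it suffices to treat a single sheaf.

\emph{Step 1.} Let $L=u_!\FF_p$, where $u\colon U=\Spec B\to Y$ is \'etale. Then $T(L)=Ru_*\CO_{U_{\et}}$. By (E), this is the quasi-coherent sheaf attached to $B$, with $F$ acting by $p$-th powers, and it is unit. It is flat, so its fiber at $\by$ is $\Omega\otimes_AB$. This is the space of $\Omega$-valued functions on the finite set of points of $U$ over $\by$. The stalk $L_{\by}$ is the $\FF_p$-vector space with this set as a basis, and $\ev_L$ evaluates functions at points. So $\ev_L$ is perfect.

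We still have to see that $B$ is finitely generated over $A[F]$. Choose generators $t_1,\dots,t_r$ of the $A$-algebra $B$. Let $B_m$ be the $A$-span of the monomials of degree at most $m$ in the $t_j$. Since $B$ is unit, we have $B=\Phi B=\bigcup_m\Phi B_m$. So there is an $e$ such that $\Phi B_e$ contains the finitely many monomials $t^\alpha$ with all $\alpha_j<p$. Any monomial of degree $m$ has the form $t^\alpha(t^\beta)^p$ with such an $\alpha$ and with $|\beta|\leq m/2$. It therefore lies in $\Phi B_{e+|\beta|}$. If $m>2e$, then $e+|\beta|<m$. By induction on $m$, the finitely generated $A$-module $B_{2e}$ generates $B$ over $A[F]$.

\emph{Step 2.} Let $L$ be any constructible sheaf. By (E), for every $s$ there is an exact sequence of constructible sheaves
\[
 0\to L'\to Q_s\to\dots\to Q_0\to L\to0
\]
with all $Q_j$ as in Step 1. The complex $Q_\bullet$ is good, and the cone of $Q_\bullet\to L$ is $L'[s+1]$. The complex $T(L'[s+1])$ lies in $D^{\geq s+1}$, and by Lemma \ref{fibers}(a) its fibers lie in $D^{\geq s+1-d}$. Hence $L$ is good in all degrees $n<s-d$. As $s$ is arbitrary, $L$ is good.
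\end{proof}

\subsection{The correspondence of Emerton and Kisin}

\begin{theorem}\label{smooth}
Let $b$ be a perfect pairing between $M\in D^b_{\lfgu}(\CO_{F,Y})$ and $L\in D^b_c(Y_{\et},\FF_p)$. Then the associated maps $\alpha\colon L\to S(M)$ and $\beta\colon M\to T(L)$ are isomorphisms. Consequently, $S$ and $T$ are inverse anti-equivalences between $D^b_{\lfgu}(\CO_{F,Y})$ and $D^b_c(Y_{\et},\FF_p)$.
\end{theorem}
\begin{proof}
We have $b=\ev_M\circ(\id\otimes\alpha)$. Both $b$ and $\ev_M$ are perfect, so $\alpha$ is an isomorphism on all stalks. Likewise $b=\ev_L\circ(\beta\otimes\id)$ shows that $\beta$ is an isomorphism on all fibers. The cone of $\beta$ is bounded with quasi-coherent cohomology, so it vanishes by Lemma \ref{fibers}(b).

By Propositions \ref{Sgood} and \ref{Tgood}, this applies to $b=\ev_M$ and to $b=\ev_L$. Hence the two units $M\to TS(M)$ and $L\to ST(L)$ of the adjunction \eqref{adjunction} are isomorphisms.
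\end{proof}

We normalize as in \cite{EK}. Put $\Sol_Y(M)=S(M)[d_Y]$. For a morphism $f\colon Y'\to Y$ of smooth $k$-schemes, put $f^!M=Lf^*M[d_{Y'}-d_Y]$. Here $Lf^*M=\CO_{F,Y'}\otimes^{\mathbb L}_{f^{-1}\CO_{F,Y}}f^{-1}M$. Since $\CO_{F,Y'}=f^*\CO_{F,Y}$ and $\CO_{F,Y}$ is a free left $\CO_Y$-module, the underlying complex of $\CO$-modules is the usual derived pull-back.

\begin{corollary}\label{functors}
\begin{enumerate}
\item For an open immersion $j\colon V\to Y$, the functor $Rj_*$ preserves $D^b_{\lfgu}$, and $\Sol_Y\circ Rj_*\cong j_!\circ\Sol_V$.
\item The functor $\Sol_Y$ maps $D^b_{\lfgu}(\CO_{F,Y})_X$ onto $D^b_c(Y_{\et},\FF_p)_X$. The local cohomology functor $R\Gamma_X$ preserves $D^b_{\lfgu}$, and $\Sol_Y\circ R\Gamma_X\cong i_*i^*\circ\Sol_Y$.
\item For $f\colon Y'\to Y$ as above, $f^!$ preserves $D^b_{\lfgu}$, and $\Sol_{Y'}\circ f^!\cong f^*\circ\Sol_Y$.
\end{enumerate}
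\end{corollary}
\begin{proof}
(a) The adjunction between $j_!$ and $j^*$ gives $T(j_!L)\cong Rj_*T(L)$. Apply Theorem \ref{smooth} on $V$ and on $Y$.

(b) Let $j$ be the inclusion of $Y\setminus X$. The first claim holds because $\Sol$ commutes with $j^*$ and is an anti-equivalence on $Y\setminus X$ as well. The second follows from (a) and the triangle $R\Gamma_X\to\id\to Rj_*j^*$. On modules, $R\Gamma_X$ is right adjoint to the inclusion of the complexes supported on $X$. On sheaves, $i_*i^*$ is left adjoint to the corresponding inclusion. An anti-equivalence exchanges the two.

(c) Locally on $Y$, an lfgu module has a left resolution by flat modules $\Gen(A^r,\gamma)$, and the pull-back of such a module has the same form. So $Lf^*M$ has lfgu cohomology. It is bounded because $Y$ is regular of finite dimension. Pulling back $\ev_M$ gives a pairing $Lf^*M\otimes f^*S(M)\to\CO_{Y'_{\et}}$. Its forms at a geometric point $\by'$ are those of $\ev_M$ at $f\circ\by'$, so it is perfect. Theorem \ref{smooth} yields $f^*S(M)\cong S(Lf^*M)$, and it remains to shift.
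\end{proof}

\section{The Riemann-Hilbert correspondence on embeddable schemes}

The functor $i^*$ identifies $D^b_c(Y_{\et},\FF_p)_X$ with $D^b_c(X_{\et},\FF_p)$. So Corollary \ref{functors}(b) gives an equivalence
\begin{equation}\label{second}
 \Sol_{X,Y}=i^*\circ\Sol_Y\colon D^b_{\lfgu}(\CO_{F,Y})_X\iso D^b_c(X_{\et},\FF_p)^{\op}.
\end{equation}
Theorem \ref{first} and \eqref{second} are the two equivalences announced in the introduction. The next three subsections establish their properties (a), (b) and (c).

\subsection{The perverse $t$-structure}

For a closed subset $Z\subseteq X$, let $R\Gamma_Z$ be the sheaf-valued local cohomology functor on $X_{\et}$. Gabber \cite{Gabber} considers the following subcategories of $D^b_c(X_{\et},\FF_p)$, where $x$ runs through all points of $X$:
\begin{align*}
 \pD^{\leq0}&=\{L\mid H^n(L)_{\bar x}=0\text{ for }n>-\dim\overline{\{x\}}\},\\
 \pD^{\geq0}&=\{L\mid H^n(R\Gamma_{\overline{\{x\}}}L)_{\bar x}=0\text{ for }n<-\dim\overline{\{x\}}\}.
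\end{align*}
The two groups that occur here are often written $H^n(i_x^*L)$ and $H^n(i_x^!L)$. Put $\pD^{\leq-1}=\pD^{\leq0}[1]$. The next lemma is of a standard kind, compare \cite{BBD,Gabber}. We prove it so as not to assume that the two subcategories form a $t$-structure.

\begin{lemma}\label{orthogonal}
For $L\in D^b_c(X_{\et},\FF_p)$ the following are equivalent:
\begin{itemize}
\item[(i)] $L\in\pD^{\geq0}$.
\item[(ii)] $R\Gamma_ZL\in D^{\geq-\dim Z}$ for every non-empty closed subset $Z\subseteq X$.
\item[(iii)] $\Hom(Q,L)=0$ for every $Q\in\pD^{\leq-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
The implication (ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (ii). Suppose that $R\Gamma_ZL\neq0$, and let $H=H^n(R\Gamma_ZL)$ be its lowest non-zero cohomology sheaf. Take a non-zero section of $H$ over an affine \'etale $X$-scheme $U$. After shrinking $U$, we may assume that the support of this section is irreducible. Let $x\in Z$ be the image of its generic point, and put $W=\overline{\{x\}}$. Then $(\Gamma_WH)_{\bar x}\neq0$. We have $R\Gamma_WL=R\Gamma_WR\Gamma_ZL$, so $\Gamma_WH=H^n(R\Gamma_WL)$ by the minimality of $n$. Now (i) gives $n\geq-\dim W\geq-\dim Z$.

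(ii) $\Rightarrow$ (iii). By truncation we may assume that $Q=C[-n]$ for a constructible sheaf $C\neq0$. The closure $Z$ of the support of $C$ then satisfies $n<-\dim Z$. Hence $\Hom(Q,L)=\Hom(C[-n],R\Gamma_ZL)=0$.

(iii) $\Rightarrow$ (ii). Let $\iota\colon Z\to X$ be the inclusion, let $u\colon U\to X$ be \'etale with $U$ affine, and let $n<-\dim Z$. Then $Q=(\iota_*\iota^*u_!\FF_p)[-n]$ lies in $\pD^{\leq-1}$. So $H^n(U,R\Gamma_ZL)=\Hom(Q,L)=0$, and (ii) follows by sheafification.
\end{proof}

\begin{theorem}\label{tstructure}
Let $M\in D^b_{\lfgu}(\CO_{F,Y})_X$ and $L=\Sol_{X,Y}(M)$. Then $M\in D^{\geq0}$ if and only if $L\in\pD^{\leq0}$, and $M\in D^{\leq0}$ if and only if $L\in\pD^{\geq0}$.
\end{theorem}
\begin{proof}
By the two parts of Lemma \ref{fibers}, $M$ lies in $D^{\geq0}$ if and only if $H^m(M(\by))=0$ for all $\by$ and all $m<-c(y)$. By Proposition \ref{Sgood}, the space $\Omega\otimes H^n(\Sol_YM)_{\by}$ is dual to $H^{-n-d}(M(\by))$. The inequality $-n-d<-c(y)$ says precisely that $n>-\dim\overline{\{y\}}$. As $\Sol_YM\cong i_*L$, this proves the first assertion.

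The category $D^b_{\lfgu}(\CO_{F,Y})_X$ is stable under truncation. So $M\in D^{\leq0}$ if and only if $\Hom(M,M')=0$ for all objects $M'$ of this category that lie in $D^{\geq1}$. By \eqref{second} and the first assertion, this means that $\Hom(Q,L)=0$ for all $Q\in\pD^{\leq-1}$. Lemma \ref{orthogonal} finishes the proof.
\end{proof}

In particular, $(\pD^{\leq0},\pD^{\geq0})$ is a $t$-structure. Together with Theorem \ref{first} we obtain property (a). Passing to hearts gives the corollary of the introduction.

\subsection{Independence of the embedding}

We describe $\Sol_{X,Y}\circ\G_Y$ by a formula in which $Y$ does not occur. Let $M$ be a Cartier module on $X$, and let $K$ be one of the terms of $K_X$. By (E) and flat base change, both pull back to Cartier modules on any \'etale $X$-scheme, and $\tilde\kappa_K$ remains bijective there. So the \'etale sheaf $\SHom_{\CO}(M_{\et},K_{\et})$ has the additive endomorphism
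\[
 \varphi(g)=\tilde\kappa_K^{-1}\circ F^\flat g\circ\tilde\kappa_M .
\]

\begin{definition}\label{intrinsic}
For a bounded complex $M$ of Cartier modules on $X$, put
\[
 \Sol_\kappa(M)=\Cone\Bigl(\SHom^\bullet_{\CO}(M_{\et},K_{X,\et})\xrightarrow{1-\varphi}\SHom^\bullet_{\CO}(M_{\et},K_{X,\et})\Bigr)[-1].
\]
\end{definition}

\begin{proposition}\label{formula}
The functor $\Sol_\kappa$ descends to $D^b_{\crys}(\QCrysC(X))$. For every embedding of $X$ into a smooth $k$-scheme $Y$, there is a natural isomorphism $\Sol_\kappa\cong\Sol_{X,Y}\circ\G_Y$.
\end{proposition}
\begin{proof}
Let $M$ be a bounded complex of Cartier modules. Put $N=\omega_Y^{-1}\otimes i_*M$ and $E=\omega_Y^{-1}\otimes K_Y$. By (R), $E$ is a bounded complex of unit modules that resolves $\CO_Y[d]$. By Lemma \ref{telescope}(a), the cone $C$ of $1-\gamma$ on $\CO_{F,Y}\otimes N$ resolves $\G(M)$. Hence, on $Y_{\et}$,
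\[
 \Sol_Y\G(M)\cong\RSHom_{\CO_F}(C,E).
\]
The sheaf $\SExt^q_{\CO_F}(\CO_F\otimes N^a,E^b)$ is associated with the presheaf that sends an \'etale $Y$-scheme $V$ to $\Ext^q_{\CO_V}(N^a|_V,E^b|_V)$. By (E) these groups may be computed in the Zariski topology. They vanish for $q>0$, since $E^b|_V$ is injective by (I). So the derived Hom above is the plain Hom complex. By Lemma \ref{telescope}(b), this complex is
\[
 \Cone\bigl(1-\varphi\colon\SHom^\bullet_{\CO}(N,E)\to\SHom^\bullet_{\CO}(N,E)\bigr)[-1],
 \qquad\varphi(g)=\gamma_E^{-1}\circ F^*g\circ\gamma_N .
\]
Twisting by $\omega_Y$ replaces $N$, $E$, $F^*$ and $\gamma$ by $i_*M$, $K_Y$, $F^\flat$ and $\tilde\kappa$. A linear map out of $i_*M$ takes its values in the part of $K_Y$ killed by $I$, and this part is $i_*K_X$ by \eqref{KX}. Thus $\Sol_Y\G(M)\cong i_*\Sol_\kappa(M)$, naturally in the complex $M$. Now apply $i^*$.

Finally, consider the bounded complexes of Cartier modules whose cohomology objects become crystals. One passes from them to $D^b_{\crys}(\QCrysC(X))$ by two localizations. The first is the termwise quotient functor, which has a fully faithful right adjoint. The second inverts quasi-isomorphisms. By the isomorphism just found, $\Sol_\kappa$ inverts every map that these localizations invert. So $\Sol_\kappa$ descends, and the isomorphism descends with it.
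\end{proof}

\begin{corollary}\label{independence}
Let $i_1\colon X\to Y_1$ and $i_2\colon X\to Y_2$ be closed immersions into smooth $k$-schemes. Then
\[
 \Theta_{12}=\G_{Y_1}\circ\G_{Y_2}^{-1}\colon D^b_{\lfgu}(\CO_{F,Y_2})_X\iso D^b_{\lfgu}(\CO_{F,Y_1})_X
\]
is a $t$-exact equivalence, and there are natural isomorphisms
\[
 \Theta_{12}\circ\G_{Y_2}\cong\G_{Y_1},\qquad\Sol_{X,Y_1}\circ\,\Theta_{12}\cong\Sol_{X,Y_2}.
\]
For three embeddings we have $\Theta_{12}\circ\Theta_{23}\cong\Theta_{13}$. If $f\colon Y_1\to Y_2$ is a morphism with $f\circ i_1=i_2$, then $\Theta_{12}\cong R\Gamma_Xf^!$.
\end{corollary}
\begin{proof}
Everything except the last sentence follows from Theorem \ref{first} and Proposition \ref{formula}. By Corollary \ref{functors}(b) and (c),
\[
 \Sol_{X,Y_1}\circ R\Gamma_Xf^!\cong i_1^*\circ\Sol_{Y_1}\circ f^!\cong i_1^*f^*\circ\Sol_{Y_2}\cong\Sol_{X,Y_2}.
\]
Since $\Sol_{X,Y_1}$ is an anti-equivalence, it follows that $R\Gamma_Xf^!\cong\Theta_{12}$.
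\end{proof}

This is property (b). The last sentence of the corollary, applied to the two projections of $Y_1\times_kY_2$, shows that $\Theta_{12}$ is the identification used in \cite{Sch}.

\subsection{Compatibility with immersions}

Let $h\colon W\to X$ be an immersion. On Cartier crystals and on lfgu modules alike, we write $h_+$ for the push-forward and $h^!$ for the pull-back. They are given as follows.

Suppose that $h$ is closed, and embed $W$ into $Y$ by $i\circ h$. On crystals, $h_+$ is the exact functor $h_*$. Its right adjoint is $h^!$, the functor derived from $h^\flat$ in \cite[Section 3.3]{BB13}. On lfgu modules, $h_+$ is the inclusion of $D^b_{\lfgu}(\CO_{F,Y})_W$ into $D^b_{\lfgu}(\CO_{F,Y})_X$. Its right adjoint is $h^!=R\Gamma_W$.

Suppose that $h$ is open. Choose an open subscheme $j\colon V\to Y$ with $W=X\cap V$, and embed $W$ into $V$. On both sides $h^!$ is restriction and $h_+$ is its right adjoint. This is $Rh_*$ on crystals \cite[Section 3.3]{BB13} and $Rj_*$ on lfgu modules.

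A general immersion is a closed immersion followed by an open one, and its functors are the composites. Of the two derived functors on crystals, only their characterization as right adjoints will be used. The argument below also shows that these adjoints exist. In the statement, $\Sol$ stands for the functor \eqref{second} of $X$ or of $W$.

\begin{theorem}\label{immersions}
For every immersion $h\colon W\to X$ there are natural isomorphisms
\begin{align*}
 \G\circ h_+&\cong h_+\circ\G, & \Sol\circ h_+&\cong h_!\circ\Sol,\\
 \G\circ h^!&\cong h^!\circ\G, & \Sol\circ h^!&\cong h^*\circ\Sol .
\end{align*}
Consequently, $\Sol_\kappa\circ h_+\cong h_!\circ\Sol_\kappa$ and $\Sol_\kappa\circ h^!\cong h^*\circ\Sol_\kappa$.
\end{theorem}
\begin{proof}
Let $h$ be closed. For a Cartier module $M$ on $W$, both $\G(h_*M)$ and $h_+\G(M)$ are equal to $\Gen(\omega_Y^{-1}\otimes(ih)_*M)$. For $M'\in D^b_{\lfgu}(\CO_{F,Y})_W$, the complex $\Sol_YM'$ is supported on $W$, so $i^*\Sol_YM'\cong h_*(ih)^*\Sol_YM'$. As $h_*=h_!$, this proves the first row.

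Let $h$ be open. The constructions of $\G$ and $\Sol$ commute with restriction from $Y$ to $V$. This proves the second row.

In each case the other row follows by passing to adjoints. On lfgu modules the required right adjoints exist by Corollary \ref{functors}. The equivalence $\G$ preserves right adjoints, and the anti-equivalence $\Sol$ turns them into left adjoints. On constructible complexes, the left adjoint of $h_*$ is $h^*$ if $h$ is closed, and the left adjoint of $h^*$ is $h_!$ if $h$ is open.

The case of a general immersion follows by composition, and the last sentence follows from Proposition \ref{formula}.
\end{proof}

This is property (c), and the theorem of the introduction is proved.

\begin{remark}
The isomorphisms for $\Sol_\kappa$ do not depend on $Y$. In terms of Definition \ref{intrinsic}, they are induced by $K_W\cong h^\flat K_X$ for closed $h$ and by $K_W\cong h^*K_X$ for open $h$, and from these by adjunction.
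\end{remark}

\end{document}
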